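# Schröder's trees converge to the Brownian tree: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitman and Rizzolo proved that uniform random trees from each of Schröder's four bracketing problems converge to the Brownian continuum random tree. We deduce this directly from the $n^{-3/2}$ asymptotics for the number of trees, by cutting trees at marked vertices. Tightness comes from counting triples of vertices. No invariance principle for trees or random walks is used. The proof covers every critical finite-variance Galton–Watson tree conditioned on its number of leaves.

## 1. Introduction

Let $g:[0,1]\to[0,\infty)$ be continuous with $g(0)=g(1)=0$, and put
$$d_g(s,t)=g(s)+g(t)-2\min_{[s,t]}g\qquad(s\le t).$$
Identifying points at distance zero gives a compact metric space $\mathcal T_g$. It is rooted at the class of $0$ and carries the image of Lebesgue measure. The Brownian tree is $T^{Br}=\mathcal T_{\mathbf e}$, where $\mathbf e$ is the standard Brownian excursion.

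A finite rooted tree carries its graph metric and the uniform probability measure on its leaves. We write $aX$ for the space $X$ with distances multiplied by $a$. Convergence refers to the rooted Gromov–Hausdorff–Prokhorov distance $d_{GHP}$. This is the infimum, over isometric embeddings in a common space, of the largest of three numbers: the distance between the roots, the Hausdorff distance and the Prokhorov distance.

Schröder's four families are:

1. plane binary trees;
2. plane trees with no vertex of out-degree one;
3. unordered leaf-labelled binary trees;
4. unordered leaf-labelled trees with no vertex of out-degree one.

**Theorem 1.** *Let $T_n^i$ be uniform among the trees with $n$ leaves in family $i$. Then $n^{-1/2}T_n^i\xrightarrow{d}c_iT^{Br}$, where*
$$c_1=c_3=2\sqrt2,\qquad c_2=\frac1{\sqrt{3\sqrt2-4}},\qquad c_4=\frac2{\sqrt{4\log2-2}}.$$

This is the main theorem of Pitman and Rizzolo [PR, Theorem 2], with one constant corrected. Their value $c_2=\sqrt2/(2\sqrt{\sqrt2-1})$ comes from an offspring variance stated as $4\sqrt2$, which is in fact $4(\sqrt2-1)$ (see Section 6). Our value agrees with [CK, Section 2.1].

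Theorem 1 is a special case of the following.

**Theorem 2.** *Let $\xi$ be an offspring law with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $T_n$ be a $\xi$-Galton–Watson tree conditioned to have $n$ leaves, for those $n$ for which this is possible. Put $\lambda=\sigma\sqrt{\xi_0}$ and $\eta_n=\lambda/\sqrt n$. Then*
$$\eta_nT_n\xrightarrow{d}\mathcal T_{2\mathbf e}=2T^{Br}.$$

### Previous proofs

Cases 1 and 3 of Theorem 1 are due to Aldous [A] and to Haas, Miermont, Pitman and Winkel [HMPW]. Theorem 2 is due to Rizzolo [R] and Kortchemski [K], up to aperiodicity assumptions. The proofs that cover all four families rest on other scaling limit theorems.

- Pitman and Rizzolo [PR] assume an exponential moment. They use the invariance principle for random walk excursions and a large-deviation estimate for a random time change. They also use the Marckert–Mokkadem comparison of the depth-first processes [MM].
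- Rizzolo [R] uses the Haas–Miermont limit theorem for Markov branching trees [HM].
- Kortchemski [K], who also treats infinite variance, starts from limit theorems for trees conditioned on their number of vertices. He transfers them by large deviations, absolute continuity and time reversal.
- One can also analyse the degree sequence and then apply a limit theorem for trees with prescribed degrees [BM, BR].

### What is new

The contribution is the proof, which replaces all of these inputs by two elementary counts. The main new step is the proof of Lemma 3, which I have not found in the literature. It obtains tightness in a few lines from the counting exponent $3/2$ alone. The same cutting operation gives all moments of the subtree spanned by finitely many leaves (Lemma 4).

The plan of sampling leaves and then controlling the rest of the tree is Aldous's [A]. So is the limit law in Lemma 4; see [BBFS] for trees conditioned on their leaves. The Brownian calculation in that lemma is in the spirit of Le Gall [L]. Cutting at marked vertices is standard in enumeration [FS]. Gittenberger [G] studied contours by generating functions, using multivariate singularity analysis, which we do not need.

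We use only textbook tools: extinction of critical branching processes, Lagrange inversion, the local central limit theorem, the method of moments, Skorokhod's representation theorem and the reflection principle.

## 2. Counting trees with a hole

Until Section 6, discrete trees are finite, rooted and plane. Each vertex counts as its own ancestor and descendant. The *size* of a tree is its number of leaves, and its *weight* is $\prod_v\xi_{\deg v}$, where $\deg$ is the out-degree.

Let $p_n$ be the total weight of the trees of size $n$, and let $C(z)=\sum p_nz^n$. Then $T_n$ takes each value with probability equal to its weight divided by $p_n$. By extinction, $C(1)=1$.

We assume that $d=\gcd\{j-1:j\ge2,\ \xi_j>0\}$ equals $1$, as it does for Schröder's families. The case $d>1$ is treated at the end of Section 5.

We first recall the asymptotics of $p_n$, following [M, R]. Put $\chi(x)=\sum_{j\ge1}\xi_jx^{j-1}$. Decomposition at the root gives $C=\xi_0z+C\chi(C)$, that is,
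$$C=z\psi(C),\qquad \psi=\frac{\xi_0}{1-\chi}.$$
We have $\chi(1)=1-\xi_0$, $\chi'(1)=\xi_0$ and $\chi''(1)=\sigma^2-2\xi_0$. Hence $\psi$ generates a probability law with mean $1$, variance $\sigma^2/\xi_0$ and span $d=1$. Lagrange inversion and the local central limit theorem give
$$p_n=\frac1n[x^{n-1}]\psi(x)^n\sim\frac{\xi_0}{\lambda\sqrt{2\pi}}\,n^{-3/2}.\tag{1}$$

A *context* is a tree with one distinguished leaf, the *hole*, which contributes to neither its size nor its weight. The hole may be the only vertex. Cutting a tree at a vertex $v$ gives a context with its hole at $v$, together with the tree of descendants of $v$. This operation is reversible, sizes add, and weights multiply. The generating function of contexts is
$$K(z)=\sum_{n\ge0}a_nz^n=\frac{C'(z)}{\xi_0},\qquad a_n\sim\frac1{\lambda\sqrt2}\,\frac{n^{-1/2}}{\Gamma(1/2)}.\tag{2}$$

For any integer $M\ge2$ and any nonzero series $F$ with nonnegative summable coefficients,
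$$[z^n]\,F(z)K(z)^M\sim\frac{F(1)}{(\lambda\sqrt2)^M}\,\frac{n^{M/2-1}}{\Gamma(M/2)}.\tag{3}$$
Indeed, take sequences asymptotic to $n^{a-1}/\Gamma(a)$ and $n^{b-1}/\Gamma(b)$, with $a,b>0$. Their convolution is asymptotic to $n^{a+b-1}/\Gamma(a+b)$, because it is a Riemann sum for the beta integral whose first and last $\varepsilon n$ terms contribute a fraction $O(\varepsilon^a+\varepsilon^b)$. Induction from (2) gives (3) for $F=1$. Dominated convergence gives the general case, since $[z^i]K^M=O(n^{M/2-1})$ uniformly in $i\le n$.

## 3. Small subtrees are short

Write $|v|$ for the number of leaves descending from a vertex $v$ of $T_n$. Let $\Delta_n(\delta)$ be the largest number of vertices with $|v|\le\delta n$ on any one path from the root to a leaf.

**Lemma 3.** *Uniformly in $n$ and $0<\delta\le1/4$, we have $\mathbb E\,\Delta_n(\delta)=O(\delta^{1/6}\sqrt n)$.*

*Proof.* For an integer $1\le j\le n/4$, call $v$ a *$j$-vertex* if $j\le|v|<2j$. Let $N_j$ count the triples $(v_1,v_2,v_3)$ of $j$-vertices, not necessarily distinct, in which each is an ancestor of the next.

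Cutting at such a triple gives four pieces: a context of size at least $n/2$, two contexts of size less than $j$, and a tree of size at least $j$. The last three sizes determine the first. By (1) and (2),
$$\mathbb EN_j\le\frac{\sup_{i\ge n/2}a_i}{p_n}\Big(\sum_{i<j}a_i\Big)^2\sum_{i\ge j}p_i=O\big(n\cdot j\cdot j^{-1/2}\big).$$

Let $D_j$ be the largest number of $j$-vertices on one path from the root. That path contains $\binom{D_j+2}3\ge D_j^3/6$ of the triples. By Jensen's inequality,
$$\mathbb ED_j\le(6\,\mathbb EN_j)^{1/3}=O(n^{1/3}j^{1/6}).$$
Finally, $\Delta_n(\delta)\le\sum_jD_j$, where $j$ runs over the powers of two up to $\delta n$. Summing the geometric series proves the lemma. ∎

## 4. The subtree spanned by $k$ leaves

Draw the edges of $T_n$ as segments of length $\eta_n$. Let $x_1,\dots,x_n$ be the leaves from left to right, and write $x\wedge y$ for the last common ancestor of $x$ and $y$. Let $\gamma$ be the usual left-to-right tour around the tree, timed so that at times $0,\frac1{2n},\frac2{2n},\dots,1$ it is at
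$$\text{root},\ x_1,\ x_1\wedge x_2,\ x_2,\ x_2\wedge x_3,\ \dots,\ x_n,\ \text{root},$$
with constant speed in between. Let $f_n(s)$ be the height of $\gamma(s)$. The lowest point of the tour between times $s$ and $t$ is $\gamma(s)\wedge\gamma(t)$, so
$$\operatorname{dist}(\gamma(s),\gamma(t))=d_{f_n}(s,t).\tag{4}$$

Fix $k\ge2$. Let $\mathbf t=(t_1<\dots<t_k)$ be the visiting times of a uniformly chosen set of $k$ leaves. Let $\mathbf u=(u_1<\dots<u_k)$ be the order statistics of $k$ independent uniform points of $[0,1]$, independent of $\mathbf e$. Define
$$\Phi(f,\mathbf t)=(h_1,\dots,h_k;\,b_1,\dots,b_{k-1}),\qquad h_i=f(t_i),\quad b_i=\min_{[t_i,t_{i+1}]}f.$$

**Lemma 4.** *As $n\to\infty$, $\Phi(f_n,\mathbf t)\xrightarrow{d}\Phi(2\mathbf e,\mathbf u)$.*

*Proof.* **The Brownian side.** Let $q_s(x)=x(2\pi s^3)^{-1/2}e^{-x^2/(2s)}$. As a function of $s$, this is the density of the Brownian hitting time of $x>0$. Convolving these densities in time therefore adds their arguments $x$.

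We use the standard definition of the excursion by its transition densities [IM, §2.9]. On $[u_1,u_k]$, it is Brownian motion started from the measure $2\sqrt{2\pi}\,q_{u_1}(x)\,dx$, restricted to positive paths, and weighted by $q_{1-u_k}(y)$, where $y$ is the final position.

By the reflection principle, the minimum $b$ and final position $y$ of Brownian motion run from $x$ for time $s$ have joint density $2q_s(x+y-2b)$. So $(\mathbf u,\Phi(\mathbf e,\mathbf u))$ has density
$$k!\,2^k\sqrt{2\pi}\;q_{u_1}(h_1)\,q_{1-u_k}(h_k)\prod_{i=1}^{k-1}q_{u_{i+1}-u_i}(h_i+h_{i+1}-2b_i),$$
where $(h;b)$ ranges over the cone $0<b_i<\min(h_i,h_{i+1})$.

The arguments of the $q$'s add up to $2L$, where $L=\sum h_i-\sum b_i$. Integrating out $\mathbf u$ thus gives $k!\,2^k\sqrt{2\pi}\,q_1(2L)$. After doubling the $2k-1$ coordinates, we find that $\Phi(2\mathbf e,\mathbf u)$ has density $k!\,2^{1-k}Le^{-L^2/2}$ on the cone.

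Now let $S$ be a plane binary tree with $k$ leaves. Place each of its $2k-1$ vertices $v$ at height $\ell_v>0$ above its parent, or above level zero if $v$ is the root. Let $\Phi_S(\ell)$ list the heights $h_i$ of the leaves and the heights $b_i$ of the last common ancestors of consecutive leaves.

This lists the height of every vertex once, so $\Phi_S$ is linear with determinant $\pm1$. Also $L=\sum_v\ell_v$. The images of the maps $\Phi_S$ partition the cone up to a null set, since the smallest $b_i$ determines the first split of $S$, and so on recursively. Hence
$$\text{the law of }\Phi(2\mathbf e,\mathbf u)\text{ is }\sum_S(\Phi_S)_*\nu,\qquad \nu(d\ell)=k!\,2^{1-k}Le^{-L^2/2}\,d\ell\ \text{ on }(0,\infty)^{2k-1}.\tag{5}$$

For integers $r_v\ge0$, put $R=\sum_vr_v$ and $M=R+2k-1$. Dirichlet's integral and the duplication formula for $\Gamma$ give
$$\int\prod_v\frac{\ell_v^{r_v}}{r_v!}\,\nu(d\ell)=k!\,2^{1-k}\int_0^\infty\frac{L^Me^{-L^2/2}}{(M-1)!}\,dL=\frac{k!\,2^{1-k}\sqrt{2\pi}}{2^{M/2}\,\Gamma(M/2)}.\tag{6}$$

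**The discrete side.** Let $E_S$ be the event that the chosen leaves and their pairwise last common ancestors form the plane tree $S$. On $E_S$, let $Y_v$ be the number of vertices of $T_n$ strictly between $v$ and its parent in $S$. For the root of $S$, let $Y_v$ be its number of strict ancestors in $T_n$. Then
$$\Phi(f_n,\mathbf t)=\Phi_S(\eta_nY)+O(\eta_n)\quad\text{on }E_S.\tag{7}$$

A tree with $k$ chosen leaves forming $S$ decomposes bijectively into the following pieces.

- There are $k$ chosen leaves, each contributing $\xi_0z$.
- There are $k-1$ branch vertices, each taken together with those of its child subtrees that contain no chosen leaf. Each contributes $B(z)=\sum_{j\ge2}\binom j2\xi_jC(z)^{j-2}$, and $B(1)=\sigma^2/2$.
- There are $2k-1$ connecting contexts. The one with its hole at $v$ has $Y_v$ edges between its root and its hole.

In the context for $v$, choose $r_v$ vertices on the path from the root to the hole, with repetition allowed. There are $\binom{Y_v+r_v}{r_v}$ choices, and cutting at them produces an arbitrary sequence of $r_v+1$ contexts. This gives the exact identity
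$$\binom nk\,p_n\,\mathbb E\Big[\mathbf 1_{E_S}\prod_v\binom{Y_v+r_v}{r_v}\Big]=[z^n]\,(\xi_0z)^kB(z)^{k-1}K(z)^M.\tag{8}$$
Apply (1) and (3), with $F(1)=\xi_0(\lambda^2/2)^{k-1}$, to get
$$\eta_n^R\,\mathbb E\Big[\mathbf 1_{E_S}\prod_v\binom{Y_v+r_v}{r_v}\Big]\longrightarrow\frac{k!\,2^{1-k}\sqrt{2\pi}}{2^{M/2}\,\Gamma(M/2)}.\tag{9}$$

The product of binomials equals $\prod_vY_v^{r_v}/r_v!$ plus monomials of lower total degree. These are negligible, by (9) for smaller exponents. Comparing with (6), all mixed moments of the measure $\mathbb P(E_S,\ \eta_nY\in\cdot)$, including its total mass, converge to those of $\nu$.

Since $\nu$ has exponential moments, this measure converges weakly to $\nu$. By (5), the limiting masses sum over $S$ to $1$, so $\mathbb P(\bigcup_SE_S)\to1$. The lemma now follows from (5) and (7). ∎

## 5. Proof of Theorem 2

Put $g=2\mathbf e$ and fix $\varepsilon>0$. By continuity of $g$ and Lemma 3, choose $\delta\in(0,1/4]$ so that, for all $n$, each of the following has probability at least $1-\varepsilon$:

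- **(a)** $|g(s)-g(s')|\le\varepsilon$ whenever $|s-s'|\le\delta$;
- **(b)** $\eta_n\Delta_n(\delta)\le\varepsilon$.

Next choose $k\ge3/\delta$ large enough. For all large $n$, we can couple $(T_n,\mathbf t)$ with $(g,\mathbf u)$ so that each of the following also has probability at least $1-\varepsilon$:

- **(c)** for every $i$, both $t_i$ and $u_i$ are within $\delta/3$ of $i/(k+1)$;
- **(d)** $\|\Phi(f_n,\mathbf t)-\Phi(g,\mathbf u)\|_\infty\le\varepsilon$.

For (c), use the Glivenko–Cantelli theorem and the fact that $\mathbf t\xrightarrow{d}\mathbf u$. For (d), couple the two vectors by Lemma 4 and Skorokhod's representation theorem, and sample the remaining variables from their conditional laws. We work on the event that (a)–(d) all hold, with $n$ so large that $1/n\le\delta$ and $\eta_n\le\varepsilon$.

**The functions are close.** Set $t_0=u_0=0$ and $t_{k+1}=u_{k+1}=1$. Fix $0\le i\le k$, let $I=[t_i,t_{i+1}]$ and $J=[u_i,u_{i+1}]$, and take $s\in I$. By (c), $I\cup J$ has diameter at most $\delta$.

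By (d), the minimum and the two endpoint values of $f_n$ on $I$ are within $\varepsilon$ of those of $g$ on $J$. (For $i=0$ or $k$, the values not recorded by $\Phi$ are zero.) By (a), these three numbers are within $2\varepsilon$ of $g(s)$. In particular, $f_n(s)\ge g(s)-2\varepsilon$.

The maximum of $f_n$ on $I$ is attained at an endpoint or at a leaf $x$ visited inside $I$. An ancestor of $x$ that is also an ancestor of $\gamma(t_i)$ or $\gamma(t_{i+1})$ has height at most $g(s)+2\varepsilon$. Any other ancestor $v$ of $x$ has all its leaves visited inside $I$, because those leaves are consecutive. Thus $|v|\le\delta n$. By (b), these other ancestors add at most $\varepsilon$ to the height of $x$. Therefore
$$\|f_n-g\|_\infty\le3\varepsilon.\tag{10}$$

**The trees are close.** Let $\pi:[0,1]\to\mathcal T_g$ be the quotient map. For $x$ in the drawn tree and $y\in\mathcal T_g$, put
$$D(x,y)=\inf_s\big\{\operatorname{dist}(x,\gamma(s))+6\varepsilon+\operatorname{dist}(\pi(s),y)\big\}.$$
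By (10), $|d_{f_n}-d_g|\le12\varepsilon$. Together with (4), this shows that $D$ extends the two tree metrics to a metric on their disjoint union. The roots are $6\varepsilon$ apart. The vertex set of $T_n$ is within Hausdorff distance $6\varepsilon+\eta_n$ of $\mathcal T_g$.

For the measures, let $U$ be uniform on $[0,1]$ and put $U'=(\lceil nU\rceil-\frac12)/n$. Then $\gamma(U')$ is a uniform leaf, and $\pi(U)$ is distributed according to the measure on $\mathcal T_g$. By (a),
$$D(\gamma(U'),\pi(U))\le6\varepsilon+d_g(U',U)\le8\varepsilon,$$
which bounds the Prokhorov distance.

So for all large $n$, we have $d_{GHP}(\eta_nT_n,\mathcal T_g)\le8\varepsilon$ with probability at least $1-4\varepsilon$. This proves the theorem when $d=1$.

**The case $d>1$.** Tree sizes are now $1$ modulo $d$, and context sizes are $0$ modulo $d$. Along these classes, (1) and (2) gain a factor $d$. So does the estimate for $[z^n]K^M$: each of its $M$ factors gains $d$, and each of the $M-1$ Riemann sums loses $d$.

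The series $(\xi_0z)^kB^{k-1}$ has only exponents that are $1$ modulo $d$. Hence, in (8), both $p_n$ and the right side gain one factor $d$, and (9) is unchanged. The rest of the proof is the same. ∎

By (10), we have also proved that $f_n\xrightarrow{d}2\mathbf e$ in the uniform norm.

## 6. Proof of Theorem 1

In families 3 and 4, order the children of every vertex uniformly at random and erase the labels. This does not change the rooted metric measure space. A plane tree with $n$ leaves and permitted degrees has $n!$ labellings. Each of them occurs with probability proportional to $\prod_v1/(\deg v)!$.

In all four cases we therefore have a random plane tree with $n$ leaves whose law is proportional to $\prod_{v\text{ internal}}\zeta_{\deg v}$. The series $G(x)=\sum_{j\ge2}\zeta_jx^j$ is listed in the table below. Take $\beta>0$ in its interval of convergence with $G'(\beta)=1$, and set
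$$\xi_0=1-G(\beta)/\beta,\qquad\xi_1=0,\qquad\xi_j=\zeta_j\beta^{j-1}\quad(j\ge2).$$
This is a probability law with mean $1$ and variance $\sigma^2=\beta G''(\beta)$.

Every tree with $n$ leaves satisfies $\sum_{v\text{ internal}}(\deg v-1)=n-1$. Its $\xi$-weight is thus $\xi_0^n\beta^{n-1}\prod_{v\text{ internal}}\zeta_{\deg v}$. So our random tree has the law of $T_n$, as observed in [PR]. Theorem 2 applies with $\lambda^2=(\beta-G(\beta))\,G''(\beta)$.

| Family | $G(x)$ | $\beta$ | $\beta-G(\beta)$ | $G''(\beta)$ | $\lambda^2$ |
|---|---|---|---|---|---|
| 1 | $x^2$ | $1/2$ | $1/4$ | $2$ | $1/2$ |
| 2 | $x^2/(1-x)$ | $1-1/\sqrt2$ | $3-2\sqrt2$ | $4\sqrt2$ | $4(3\sqrt2-4)$ |
| 3 | $x^2/2$ | $1$ | $1/2$ | $1$ | $1/2$ |
| 4 | $e^x-1-x$ | $\log2$ | $2\log2-1$ | $2$ | $4\log2-2$ |

The values $c_i=2/\lambda$ are those in Theorem 1. ∎

In family 2, the number $4\sqrt2$ is $G''(\beta)$, whereas the variance is $\beta G''(\beta)=4(\sqrt2-1)$. This accounts for the correction to $c_2$.
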